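\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Dmax}{\Delta_{\max}}

\title{A Simple Algorithm for Arboricity-Dependent\\ Dynamic Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Costa, Panski and Solomon showed that a $(\Delta+(4+\epsilon)\alpha)$-edge coloring of a fully dynamic graph can be maintained deterministically with $O(\log^6 n/\epsilon^6)$ amortized update time and $O(\log^4 n/\epsilon^5)$ amortized recourse, where $\Delta$ and $\alpha$ are the current maximum degree and arboricity. Their proof rests on a data structure that keeps a peeling decomposition of the graph up to date.

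We give a short, self-contained proof that needs no such data structure. Each edge carries a counter, which is incremented only when we fail to color that edge, and the largest counters are lowered on a fixed schedule. The proof also improves the bounds, to $\Delta+(2+\epsilon)\alpha$ colors, $O(\log^6 n/\epsilon^5)$ amortized update time and $O(\log^3 n/\epsilon^3)$ amortized recourse.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ nodes with maximum degree $\Delta$. A \emph{$\lambda$-edge coloring} of $G$ gives every edge a positive integer color of value at most $\lambda$, so that the edges at each node have distinct colors. The least feasible $\lambda$ is either $\Delta$ or $\Delta+1$~\cite{Viz}. We are interested in how close to this value one can stay while edges are inserted and deleted.

\medskip
\noindent\textbf{Dynamic Edge Coloring.}
With $2\Delta-1$ colors, an update can be handled in $O(\log\Delta)$ time~\cite{BCHN}. With $(1+\epsilon)\Delta$ colors, for fixed $\epsilon$ and large enough $\Delta$, there are randomized algorithms with polylogarithmic~\cite{DHZ} and even constant~\cite{GP} update time, and a deterministic algorithm with subpolynomial update time~\cite{Chr}.

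Fewer colors suffice when $G$ is sparse. The \emph{arboricity} $\alpha$ of $G$ is the least nonnegative integer such that every nonempty $U\subseteq V$ spans at most $\alpha(|U|-1)$ edges. Bhattacharya, Costa, Panski and Solomon~\cite{BCPS} gave a deterministic algorithm that maintains a $(\Delta+(4+\epsilon)\alpha)$-edge coloring with $O(\log^6 n/\epsilon^6)$ amortized update time and $O(\log^4 n/\epsilon^5)$ amortized recourse. Their algorithm is \emph{adaptive}, meaning that $\Delta$ and $\alpha$ refer to the current graph. Independently, Christiansen, Rotenberg and Vlieghe~\cite{CRV} gave an adaptive algorithm with $\Delta+O(\alpha)$ colors and $O(\log^5 n)$ amortized update time, and brought the additive term down to $(8+\epsilon)\alpha$. More recently, Sadeh and Kaplan~\cite{SK} obtained $(2+\epsilon)\alpha-1$ extra colors with $O(\log n/\epsilon)$ worst-case recourse, where $\alpha$ is a fixed upper bound on the arboricity and an update takes $O(|E|)$ time. See~\cite{KNS} for the case of forests.

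The algorithms of~\cite{BCPS,CRV} both maintain a partition of the nodes into levels, in which every node has $O(\alpha)$ neighbors at or above its own level. Nodes move up and down to preserve two degree constraints, and these moves are paid for by the potential argument of Bhattacharya, Henzinger, Nanongkai and Tsourakakis~\cite{BHNT}. To be adaptive, \cite{BCPS} runs one such structure for each guess of $\alpha$ and switches between them while recoloring, and \cite{CRV} uses the taller structure of~\cite{HNW}. This leads to the following question.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20,roundcorner=10pt,innertopmargin=0.3cm,innerbottommargin=0.3cm]
Can the guarantees of~\cite{BCPS} be obtained directly, without a dynamic algorithm for decomposing or orienting the graph?
\end{mdframed}

\subsection{Our Contribution}

We show that they can, and that the direct argument gives better bounds.

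\begin{theorem}\label{thm:intro}
For every $0<\epsilon\le 1$, a $(\Delta+(2+\epsilon)\alpha)$-edge coloring of a dynamic graph can be maintained deterministically with $O(\log^6 n/\epsilon^5)$ amortized update time and $O(\log^3 n/\epsilon^3)$ amortized recourse. Here $\Delta$ and $\alpha$ are the maximum degree and arboricity of the current graph, and no bound on either is needed in advance.
\end{theorem}

\noindent
Theorem~\ref{thm:intro} implies the main theorem of~\cite{BCPS}. To our knowledge, the additive term $(2+\epsilon)\alpha$ was not previously known with polylogarithmic update time. The analysis consists of three short lemmas, and the only tool that we import is the balanced search tree.

\subsection{Our Techniques}

To see the main idea, suppose that edges are only inserted and that we know a bound $\alpha$ on the arboricity. Let $k=\lceil(2+\epsilon)\alpha\rceil$. We give every \emph{edge} a level, initially $0$, and write $E_i$ for the set of edges of level at least $i$. We apply the following rule for as long as some edge is uncolored.

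\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20,roundcorner=10pt,innertopmargin=0.3cm,innerbottommargin=0.3cm]
Let $e$ be an uncolored edge of level $i$. If both of its endpoints have at least $k$ colored edges in $E_i$, \emph{promote} $e$ to level $i+1$. Otherwise write $e=(u,v)$, where $u$ has fewer than $k$ such edges. Give $e$ a color that appears neither on those edges nor at $v$. If another edge at $u$ has this color, uncolor it.
\end{mdframed}

\noindent
A palette of size $\Delta+k$ is enough for this rule. An edge can lose its color only to an edge of higher level, so the level of the uncolored edge drops in every step that is not a promotion. It therefore suffices to count promotions. Every endpoint of an edge in $E_{i+1}$ has more than $k$ edges in $E_i$. There are at most $2|E_i|/k$ such nodes, and hence
\begin{equation}\label{eq:warmup}
|E_{i+1}|\;\le\;\frac{2\alpha}{k}\,|E_i|.
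\end{equation}
Thus there are $O(\log n/\epsilon)$ levels, and no edge is promoted more often than that.

The step of taking a color from a lower edge comes from~\cite{BCPS,CRV}, and goes back to the static coloring order of~\cite{BEM}. Our observation is that the degree condition behind this step is needed \emph{only for the edge being colored, at the moment it is colored}. Later on, both endpoints may acquire any number of higher edges, and nothing has to be repaired. Raising a label only when stuck is familiar from push--relabel algorithms~\cite{GT}, and charging work to rising edge levels is familiar from dynamic connectivity~\cite{HLT}.

\subsubsection{Handling deletions and changing parameters}

Three additions make this algorithm fully dynamic and adaptive.

\medskip
\noindent (i) Inequality~\eqref{eq:warmup} survives, up to a factor $1+O(\epsilon)$, if only $O(\epsilon|E_i|)$ deletions have occurred since $E_{i+1}$ was last empty. To ensure this, once every $2^j$ updates we empty the highest levels, demoting $O(2^j/\epsilon)$ edges. Absorbing deletions by rebuilding part of a hierarchy is a known idea, used for example in dynamic set cover~\cite{BHN}. The binary schedule follows Bentley and Saxe~\cite{BS}.

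\medskip
\noindent (ii) Since $\alpha$ is unknown, we let the threshold $k$ grow slowly with the level, as in~\cite{HNW,CRV}. By~\eqref{eq:warmup}, the sets $E_i$ become empty soon after the threshold passes $2\alpha$.

\medskip
\noindent (iii) Since $\Delta$ may decrease, we bound the color of each edge in terms of the degree of one of its endpoints, as in~\cite{BCHN,BCPS,CRV}. A deletion then forces us to uncolor at most two edges for each value of the threshold.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:alg} presents and analyzes the algorithm, without relying on the overview above. Appendix~\ref{app:ds} implements it with search trees.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Dynamic Setting}

The graph $G=(V,E)$ has a fixed set of $n\ge2$ nodes and starts with no edges. At each time-step $t=1,2,\dots$, one edge is inserted or deleted, after which the algorithm must hold an explicit edge coloring of $G$. The \emph{amortized update time} and \emph{amortized recourse} are at most $\lambda$ if, for every $T$, the first $T$ updates take at most $\lambda T$ time and cause at most $\lambda T$ color changes, respectively. We let $\Dmax\in\{2,\dots,n\}$ be an upper bound on all degrees at all times. It is used only in the analysis.

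\subsection{Notation}

We write $[x]=\{1,\dots,x\}$, and $\deg(v)$ for the current degree of $v$ in $G$. Every edge $e$ has an integer \emph{level} $\ell(e)\ge0$, and is either uncolored or has a color $\chi(e)$. For $i\ge0$ and $u\in V$, we define
\[
E_i=\{e\in E \mid \ell(e)\ge i\},\qquad
C_i(u)=\{\chi(e)\mid e\in E_i \text{ is colored and incident on } u\}.
\]
Thus $E=E_0\supseteq E_1\supseteq\cdots$, and $C_0(u)$ is the set of all colors at $u$.

\section{The Dynamic Algorithm}\label{sec:alg}

\subsection{Algorithm Description}

Fix $0<\epsilon\le1$, and set
\[
\delta=\epsilon/12,\qquad h=\lceil\log_{1+\delta}(n^2)\rceil,\qquad
k_i=\big\lfloor(1+\delta)^{\lfloor i/h\rfloor}\big\rfloor\quad\text{for } i\ge0 .
\]
We call $k_i$ the \emph{threshold} of level $i$. It is constant on blocks of $h$ consecutive levels, so the set $K=\{k_i\mid 0\le i\le h^2\}$ has at most $h+1=O(\log n/\epsilon)$ elements.

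Algorithm~\ref{alg:update} handles the update at time-step $t$. It modifies the graph, performs a \emph{reset} of the highest levels (Lines~\ref{line:p}--\ref{line:reset}), and then calls Algorithm~\ref{alg:color} to color the uncolored edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{The edge $e$ that is inserted or deleted at time-step $t$}
\eIf{$e$ is inserted}{
  Add $e$ to $G$, uncolored and with $\ell(e)\leftarrow0$\;
}{
  Remove $e$ from $G$\;
  \For{$v\in e$ and $k\in K$}{
    Uncolor the edge at $v$ with color $\deg(v)+k$, if there is one\label{line:degree}\;
  }
}
$p_t\leftarrow$ the largest power of $2$ that divides $t$\label{line:p}\;
$r_t\leftarrow\min\{r\ge0 : |E_{r+1}|\le p_t/\delta\}$\;
Uncolor every edge of $E_{r_t+1}$ and lower its level to $r_t$\label{line:reset}\;
\textsc{ColorOrPromote}$()$\;
\caption{\textsc{Update}$(e,t)$}\label{alg:update}
\end{algorithm}

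\begin{algorithm}[ht]
\DontPrintSemicolon
\While{there is an uncolored edge $e$}{
  Let $i=\ell(e)$, and write $e=(u,v)$ with $|C_i(u)|\le|C_i(v)|$\;
  \eIf{$|C_i(u)|\ge k_i$}{
    $\ell(e)\leftarrow i+1$\tcp*{promotion from level $i$}
  }{
    Pick $c\in\big[\,|C_i(u)|+|C_0(v)|+1\,\big]\setminus\big(C_i(u)\cup C_0(v)\big)$\label{line:pick}\;
    Uncolor the edge at $u$ with color $c$, if there is one\;
    $\chi(e)\leftarrow c$\;
  }
}
\caption{\textsc{ColorOrPromote}$()$}\label{alg:color}
\end{algorithm}

We prove the following more precise form of Theorem~\ref{thm:intro}.\footnote{It also covers the refined update time $O(\log^5 n\log\Dmax/\epsilon^6)$ stated in the body of~\cite{BCPS}.}

\begin{theorem}\label{thm:main}
After every update, $\chi$ is an edge coloring of $G$ in which every edge $e=(u,v)$ satisfies
\[
\chi(e)<\max\{\deg(u),\deg(v)\}+(2+\epsilon)\alpha,
\]
where $\alpha$ is the current arboricity. The algorithm is deterministic, its amortized recourse is $O(\log^2 n\log\Dmax/\epsilon^3)$, and its amortized update time is $O(\log^3 n\log^3\Dmax/\epsilon^5)$.
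\end{theorem}

\subsection{Analysis of the Dynamic Algorithm}

We first bound the work, and then the colors. Let
\[
L=h\,\lceil\log_{1+\delta}\Dmax\rceil=O(\log n\log\Dmax/\epsilon^2).
\]
Since $k_L\ge\Dmax$, and an endpoint of an uncolored edge has fewer than $\Dmax$ colored edges, no edge is ever promoted from level $L$. As $L\le h^2$, we get the following.

\begin{observation}\label{obs:L}
At all times, every edge $e$ has $\ell(e)\le L$ and $k_{\ell(e)}\in K$.
\end{observation}

We say that an update \emph{touches} an edge if it inserts or uncolors that edge before the call to \textsc{ColorOrPromote}. This includes every edge whose level it lowers. An \emph{iteration} is one pass through the loop of Algorithm~\ref{alg:color}.

\begin{lemma}\label{lem:work}
The first $T$ updates touch $O(T\log n/\epsilon)$ edges and perform $O(TL\log n/\epsilon)$ iterations in total. In particular, every update terminates, with all edges colored.
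\end{lemma}

\begin{proof}
Outside its reset, an update touches at most $2|K|=O(\log n/\epsilon)$ edges. At most $T/2^j$ of the time-steps $t\le T$ have $p_t=2^j$, so the number of edges touched by resets is at most
\[
\sum_{j\ge0}\frac{T}{2^j}\cdot\min\Big\{\frac{2^j}{\delta},\,n^2\Big\}
\;\le\;\frac{T}{\delta}\,(2\log_2 n+1)+2T,
\]
where we split the sum at $2^j=n^2$. This proves the first bound.

For the second, define the potential $\Phi=\sum_{e\in E}\Phi(e)$ by
\[
\Phi(e)=2\big(L-\ell(e)\big)+
\begin{cases}
\ell(e)+1 & \text{if $e$ is uncolored,}\\
0 & \text{otherwise.}
\end{cases}
\]
Initially $\Phi=0$, and $0\le\Phi(e)\le2L+1$ by Observation~\ref{obs:L}. Hence removing an edge does not increase $\Phi$, and touching an edge increases it by at most $2L+1$. It remains to check that every iteration decreases $\Phi$ by at least $1$. A promotion changes $\Phi$ by $-2+1=-1$. Coloring an edge of level $i$ decreases $\Phi$ by $i+1$. If this uncolors an edge $f$, then $\ell(f)<i$ because $c\notin C_i(u)$, and so $\Phi(f)$ increases by only $\ell(f)+1\le i$.
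\end{proof}

\begin{lemma}\label{lem:local}
After every update, adjacent edges have distinct colors, and every edge $e$ has an endpoint $v$ such that
\begin{equation}\label{eq:local}
\chi(e)<\deg(v)+k_{\ell(e)}.
\end{equation}
\end{lemma}

\begin{proof}
When $e=(u,v)$ receives the color $c$ at level $i$, this color is absent at $v$, and any edge at $u$ that had it has just been uncolored. So no conflict is ever created. Moreover,
\[
c\le|C_i(u)|+|C_0(v)|+1\le(k_i-1)+(\deg(v)-1)+1,
\]
so~\eqref{eq:local} holds at that moment. The level of $e$ does not change while $e$ stays colored. Thus~\eqref{eq:local} can first fail only when a deletion lowers $\deg(v)$ by one, and then $\chi(e)=\deg(v)+k_{\ell(e)}$. Since $k_{\ell(e)}\in K$, Line~\ref{line:degree} of Algorithm~\ref{alg:update} uncolors $e$ in that same update.
\end{proof}

It remains to show that no edge sits at a level whose threshold exceeds $(2+\epsilon)\alpha$. For this we prove the fully dynamic version of~\eqref{eq:warmup}.

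\begin{lemma}\label{lem:shrink}
After every update, if $\alpha$ is the current arboricity, then for all $i\ge0$,
\[
|E_{i+1}|\le\frac{2\alpha}{(1-2\delta)(k_i+1)}\,|E_i|.
\]
\end{lemma}

\begin{proof}
Let $t$ be the current time-step, and let $s\le t$ be the last time-step with $r_s\le i$. It exists because $r_1=0$. Consider the period from just after the reset of update $s$ until the end of update $t$. At its start, $E_{i+1}$ is empty. The resets within the period lower no edge below level $i+1$, so they change neither $E_i$ nor $E_{i+1}$. Hence, during the period, edges leave $E_i$ only by being deleted, and enter $E_{i+1}$ only by being promoted from level $i$.

Let $F$ be the set of all edges that belong to $E_i$ at some moment of the period. We claim that $t-s\le2\delta|F|$. This is clear if $t=s$. Otherwise, let $p$ be the power of $2$ with $(t-s)/2<p\le t-s$. Some $\tau\in\{s+1,\dots,t\}$ is divisible by $p$. Since $r_\tau>i$, just before the reset of update $\tau$ the set $E_{i+1}$ had more than $p_\tau/\delta\ge p/\delta>(t-s)/(2\delta)$ edges. All of them lie in $F$, which proves the claim. As the period contains at most $t-s$ deletions, at its end we have
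\begin{equation}\label{eq:F}
|E_i|\ge|F|-(t-s)\ge(1-2\delta)|F|.
\end{equation}

Now let $U$ be the set of endpoints of the edges currently in $E_{i+1}$. Each $u\in U$ is an endpoint of an edge that was promoted from level $i$ during the period. At that moment, $u$ had at least $k_i$ colored edges in $E_i$, in addition to the promoted edge itself, which was uncolored. So $u$ is incident on at least $k_i+1$ edges of $F$, and therefore $(k_i+1)|U|\le2|F|$. By the definition of arboricity,
\[
|E_{i+1}|\le\alpha|U|\le\frac{2\alpha}{k_i+1}\,|F|,
\]
and the lemma follows from~\eqref{eq:F}.
\end{proof}

\begin{corollary}\label{cor:threshold}
After every update, every edge $e$ has $k_{\ell(e)}\le(2+\epsilon)\alpha$.
\end{corollary}

\begin{proof}
We may assume that $E\neq\varnothing$, so $\alpha\ge1$. Let $g$ be the least integer such that $(1+\delta)^g\ge2(1+\delta)\alpha/(1-2\delta)$. Each of the $h$ levels $i$ with $\lfloor i/h\rfloor=g$ has $k_i+1>(1+\delta)^g$, and hence $|E_{i+1}|\le|E_i|/(1+\delta)$ by Lemma~\ref{lem:shrink}. It follows that $|E_{(g+1)h}|\le|E|/(1+\delta)^h\le|E|/n^2<1$. So every edge $e$ has $\ell(e)<(g+1)h$, and by the minimality of $g$,
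\[
k_{\ell(e)}\le(1+\delta)^g<\frac{2(1+\delta)^2}{1-2\delta}\,\alpha\le(2+12\delta)\alpha=(2+\epsilon)\alpha.
\]
The last inequality is equivalent to $26\delta^2\le4\delta$, which holds since $\delta\le1/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every edge is colored after each update by Lemma~\ref{lem:work}. The coloring is proper and obeys the stated bound by Lemma~\ref{lem:local} and Corollary~\ref{cor:threshold}. An iteration assigns at most one color, so by Lemma~\ref{lem:work} the amortized recourse is $O(L\log n/\epsilon)=O(\log^2n\log\Dmax/\epsilon^3)$. Finally, if each set $C_i(u)$ is stored in a search tree, then each update, touched edge and iteration costs $O(L\log\Dmax)$ time (Lemma~\ref{lem:ds} in Appendix~\ref{app:ds}). By Lemma~\ref{lem:work} again, the amortized update time is
\[
O(L\log n/\epsilon)\cdot O(L\log\Dmax)=O(\log^3n\log^3\Dmax/\epsilon^5).\qedhere
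\]
\end{proof}

\appendix

\section{Data Structures}\label{app:ds}

A balanced search tree with subtree sizes stores a set $A$ of integers so that insertions, deletions, lookups, and counting the elements of $A$ in a given interval each take $O(\log(|A|+2))$ worst-case time~\cite[Section~14.1]{CLRS}.

\begin{lemma}\label{lem:ds}
The algorithm can be implemented deterministically so that $T$ updates, which touch $X$ edges and perform $Y$ iterations in total, take $O((T+X+Y)\,L\log\Dmax)$ time.
\end{lemma}

\begin{proof}
Each node $u$ stores its degree and a list of search trees, one for each nonempty set $C_i(u)$, in order of $i$. Each color in $C_0(u)$ points to the edge that carries it. We also keep a list of the uncolored edges and, for each level, a doubly linked list of the edges of exactly that level, along with its length. Records and lists are created when first needed, and the records of an updated edge and its endpoints are found in $O(\log n)$ time through a further search tree. The at most $h+1$ thresholds in $K$ are computed once, at the first update.

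Coloring, uncoloring or removing an edge modifies at most $L+1$ trees at each endpoint, and so takes $O(L\log\Dmax)$ time. Changing a level modifies no tree, since it happens only to uncolored edges. A deletion makes $2|K|=O(L)$ lookups by color, each in $O(\log\Dmax)$ time. We obtain $p_t$ in $O(1)$ amortized time by incrementing a binary counter, and $r_t$ in $O(L)$ time from the lengths of the level lists.

It remains to implement Line~\ref{line:pick} of Algorithm~\ref{alg:color}, for which we use the binary search of~\cite{BCHN}. Let $A=C_i(u)$ and $B=C_0(v)$. The interval $I=[\,|A|+|B|+1\,]$ satisfies
\[
|A\cap I|+|B\cap I|<|I|.
\]
If an interval with this property is split into two nearly equal halves, then one of the halves has the property too, and we can find it by counting in the trees of $A$ and $B$. After $O(\log\Dmax)$ splits we reach $I=\{c\}$, and then $c\notin A\cup B$. This takes $O(\log^2\Dmax)=O(L\log\Dmax)$ time.
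\end{proof}

\end{document}
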